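# A short proof of the graphical criteria for variable elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Perković and Rotnitzky determined which variables of a causal directed acyclic graph can go unmeasured with no loss of efficiency in estimating an interventional mean. The hard part of their theorem is completeness, which they prove by building a law for each of twelve graphical configurations. We give a proof without this case analysis. Each term of the efficient influence function is multiplicative under products of laws. By Dedekind's lemma on characters, the terms can therefore cancel throughout the model only in pairs, and the graphical criteria say exactly that such a pairing exists. The argument uses only strictly positive discrete laws. We also give a short derivation of the graph reduction theorem.

## 1 Introduction

The assumptions in a causal graph can be used to estimate an effect more precisely, either by choosing a good adjustment set (Henckel et al., 2022) or by exploiting all the conditional independences of the model (Rotnitzky and Smucler, 2020). Some variables contribute nothing even to the second strategy. The main theorem of Guo et al. (2023, Theorem 1) identifies all of them through two graphical conditions, the W-criterion and the M-criterion.

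The efficient influence function is a signed sum of conditional expectations. If a variable satisfies its criterion, the terms containing it cancel in pairs. The difficulty is to exclude every other kind of cancellation. Guo et al. do so in three appendices, which classify the ways a criterion can fail and construct a law for each. We know of no other proof.

We show that an algebraic property of the terms excludes other cancellations. What remains is to find the variables on which a single term depends, and this follows from completeness of d-separation. The result is a full proof of the theorem, stated below as Theorem 1. Its inputs are the influence function of Rotnitzky and Smucler and standard facts about d-separation. No lemma of Guo et al. is assumed. Their second theorem, on graph reduction, is derived in Section 5.

## 2 Motivation

Consider the graph with arrows $U\to O_1$ and $U\to O_2$, and with $A,O_1,O_2$ all pointing to $Y$. Put $b=\mathbb E(Y\mid A=a,O_1,O_2)$. The variable $U$ enters the efficient influence function through $\alpha+\beta-\gamma$, where
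$$\alpha=\mathbb E(b\mid U,O_1),\qquad \beta=\mathbb E(b\mid U,O_2),\qquad \gamma=\mathbb E(b\mid U).$$
If $b$ is additive in $O_1$ and $O_2$, then $\alpha+\beta-\gamma=b$. Thus $U$ can disappear from the sum although no two terms are equal.

Now take two independent copies of such a law. Let the new outcome be the product of the two outcomes, and replace every other variable by the pair of its copies. This law belongs to the same model. At points where the copies agree, the sum becomes
$$\alpha^2+\beta^2-\gamma^2=b^2-2(\alpha-\gamma)(\beta-\gamma),$$
which in general varies with $U$. We will see that only cancellations between identical terms survive all such products.

## 3 Technical background

### 3.1 Relation to earlier work

The sets $\partial X$ below are the sets $E_j^{\pm}$ of Guo et al. (2023, §4.3), who obtained their criteria by pairing them. They are also closely related to the requisite observations of Shachter (1998). Products of laws were used to study conditional independence by Geiger and Pearl (1993), following Fagin (1982). Adding an auxiliary parent to the treatment is the familiar device of a regime indicator (Dawid, 2002). Our contribution is to combine products with independence of characters to prove that the pairing is necessary.

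### 3.2 Bayesian network and vertex sets

Let $\mathcal G$ be a directed acyclic graph on $V$, with a discrete treatment $A$ that is a proper ancestor of the outcome $Y$. As in Guo et al., each state space consists of a Euclidean space and countably many atoms. We identify the atoms with the positive integers. Fix a treatment level $a$. The model $\mathcal M(\mathcal G)$ consists of the laws that factorize according to $\mathcal G$ and have $P\{A=a\mid \mathrm{Pa}(A)\}$ bounded away from zero.

Write $\mathrm{Fa}(c)=\mathrm{Pa}(c)\cup\{c\}$. The vertices other than $A$ fall into four sets:

- $N$, the non-ancestors of $Y$;
- $M$, the mediators, which are the proper descendants of $A$ in $\mathrm{An}(Y)$ and include $Y$;
- $W$, the non-descendants of $A$ with a directed path to $Y$ that avoids $A$;
- $I$, the rest.

Let $O=\mathrm{Pa}(M)\setminus(M\cup\{A\})$. A directed path from $W$ to $Y$ avoiding $A$ enters $M$ from $O$, and no vertex of $O$ descends from $A$. Hence $W=\mathrm{An}(O)$. Let $O_{\min}$ be the smallest $O'\subseteq O$ with $A\perp_{\mathcal G}O\setminus O'\mid O'$. We fix a topological order in which $W\cup I$ precedes $A$ and $A$ precedes $M$.

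We use three standard facts.

1. *Moralization* (Lauritzen, 1996, §3.2.2). The d-separation $B\perp_{\mathcal G}C\mid Z$ holds if and only if every path from $B$ to $C$ in the moral graph of $\mathrm{An}(B\cup C\cup Z)$ meets $Z$. Endpoints and one-vertex paths count, so the sets may overlap. Each d-separation implies the corresponding conditional independence.
2. *Graphoid properties* (Pearl, 1988). The relation of d-separation satisfies the graphoid axioms and composition.
3. *Faithfulness* (Meek, 1995, Theorem 7). Every directed acyclic graph has a strictly positive factorizing law on binary variables whose conditional independences are exactly its d-separations.

### 3.3 Efficient influence function and uninformative variables

Let $P_a$ be obtained from $P$ by replacing the factor of $A$ with a point mass at $a$. The target is $\Psi=\mathbb E_{P_a}Y$. We assume the usual moment conditions, and define
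$$b=\mathbb E(Y\mid A=a,O),\qquad T_{\min}=\frac{\mathbb I(A=a)Y}{P(A=a\mid O_{\min})}.$$

**Lemma 1** (Rotnitzky and Smucler, 2020, Theorem 7). *The efficient influence function of $\Psi$ under $\mathcal M(\mathcal G)$ is*
$$\varphi=\sum_{c\in W}\big[\mathbb E\{b\mid \mathrm{Fa}(c)\}-\mathbb E\{b\mid \mathrm{Pa}(c)\}\big]+\sum_{c\in M}\big[\mathbb E\{T_{\min}\mid \mathrm{Fa}(c)\}-\mathbb E\{T_{\min}\mid \mathrm{Pa}(c)\}\big].$$

It is convenient to merge the two sums. Put
$$T=\frac{\mathbb I(A=a)Y}{P\{A=a\mid \mathrm{Pa}(A)\}},\qquad h_X=\mathbb E(T\mid X).$$
The factorization makes $M$ independent of $W\cup I$ given $(A,O)$. Therefore
$$\mathbb E(T\mid W)=b,\qquad \mathbb E(T\mid O,A,M)=\frac{\mathbb I(A=a)Y}{P(A=a\mid O)}=T_{\min}.\tag{1}$$
It follows that $\Psi=\mathbb ET=\mathbb Eb$ and
$$\varphi=\sum_{c\in W\cup M}\{h_{\mathrm{Fa}(c)}-h_{\mathrm{Pa}(c)}\}.\tag{2}$$

**Definition 1** (Guo et al., 2023). A set $U\subseteq V$ is *uninformative* if $\Psi$ is a regular functional of the law of $V\setminus U$ and, under every law in the model, $\varphi$ is almost surely a function of $V\setminus U$. The complement of an inclusion-maximal uninformative set is *irreducible informative*.

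The set $N$ appears neither in (2) nor in the criteria below. Any law on $V\setminus N$ extends to $V$ by making $N$ independent. We therefore **assume $N=\emptyset$**, so that $Y$ has no children.

### 3.4 Independence of characters

A *character* of a set with a binary operation $\otimes$ is a real function $\chi$, not identically zero, with $\chi(\omega\otimes\eta)=\chi(\omega)\chi(\eta)$.

**Lemma 2** (Dedekind). *Distinct characters are linearly independent.*

*Proof.* Take a shortest nontrivial relation $\sum_{i=1}^n\alpha_i\chi_i=0$. Then $n\ge2$, and we can choose $\omega$ with $\chi_1(\omega)\ne\chi_n(\omega)$. Evaluating the relation at $\omega\otimes\eta$ and at $\eta$ gives $\sum_{i<n}\alpha_i\{\chi_i(\omega)-\chi_n(\omega)\}\chi_i(\eta)=0$ for all $\eta$. This is a shorter nontrivial relation. ∎

## 4 Characterizing the uninformative variables

### 4.1 A single term

Call $X$ a *local set* if it equals $\mathrm{Pa}(c)$ or $\mathrm{Fa}(c)$ for some $c\in W\cup M$. There are two types.

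- If $c\in W$, then $X\subseteq W$, and we put $S=O$.
- If $c\in M$, then $X\subseteq O\cup\{A\}\cup M$ and $X$ contains $A$ or a mediator. We put $S=\{A,Y\}\cup O_{\min}$.

The type is determined by $X$, and in both cases $X\subseteq\mathrm{An}(S)$. Define
$$\partial X=\{u\in X:\ u\not\perp_{\mathcal G}S\mid X\setminus\{u\}\}.$$

**Lemma 3.** *Let $X$ be a local set and $c\in W\cup M$.*

(a) *For $Z\subseteq X$, we have $X\setminus Z\perp_{\mathcal G}S\mid Z$ if and only if $\partial X\subseteq Z$.*

(b) *Under every law in the model, $h_X=h_{\partial X}$ almost surely.*

(c) *We have $c\in\partial\mathrm{Fa}(c)$ and $\partial\mathrm{Pa}(c)=\mathrm{Pa}(c)$.*

A *test law* is a law in the model that is strictly positive on a finite product set of positive integers. We say that $h_X$, or $\varphi$, *ignores* $u$ if, under every test law, it takes the same value at any two configurations that differ only at $u$.

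**Lemma 4.** *For a local set $X$, the term $h_X$ ignores $u$ if and only if $u\notin\partial X$.*

### 4.2 Cancellation between terms

Given test laws $P$ and $Q$, draw $V'\sim P$ and $V''\sim Q$ independently. Set $Y=Y'Y''$, and let each other variable be the pair of its two copies. Relabel the pairs by positive integers so that the treatment pair $(a,a)$ is called $a$. Denote the resulting law by $P\otimes Q$, and the configuration formed from $x$ and $\xi$ by $x\otimes\xi$.

**Lemma 5.** *The law $P\otimes Q$ is a test law, and $h_X^{P\otimes Q}(x\otimes\xi)=h_X^P(x)\,h_X^Q(\xi)$ for every local set $X$.*

For $v\in W\cup M\cup\{A\}$, let $c_1,\dots,c_r$ be its children in $W\cup M$, listed in the fixed order. Put $c_0=v$, $F_t=\mathrm{Fa}(c_t)$ and $\Pi_t=\mathrm{Pa}(c_t)$. The terms of (2) whose index sets contain $v$ are
$$\sum_{s}h_{F_s}-\sum_{t=1}^r h_{\Pi_t},\tag{3}$$
where $s$ runs over $0,\dots,r$, except that $s=0$ is omitted when $v=A$. Lemmas 2 and 5 force these terms to cancel in pairs if $v$ is to disappear.

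**Lemma 6.** *If $\varphi$ ignores $v\in W\cup M\cup\{A\}$, then $v\neq A$ and*
$$\partial F_{t-1}=\Pi_t\quad(t=1,\dots,r),\qquad v\notin\partial F_r.\tag{4}$$

### 4.3 Graphical criteria

If $v\in W\setminus O$, all the $c_t$ lie in $W$. If $v\in M$, they all lie in $M$. In each case $S$ denotes the corresponding set from Section 4.1.

**Definition 2** (Guo et al., 2023). A vertex $v\in W\setminus O$ satisfies the *W-criterion*, and a vertex $v\in M\setminus\{Y\}$ satisfies the *M-criterion*, if

(i) $v\perp_{\mathcal G}S\mid F_r\setminus\{v\}$;

(ii) for $t=1,\dots,r$: (a) $c_{t-1}\to c_t$; (b) $\Pi_t\subseteq F_{t-1}$; (c) $\Pi_{t-1}\setminus\Pi_t\perp_{\mathcal G}S\mid\Pi_t$.

**Lemma 7.** *A vertex $v\in(W\setminus O)\cup(M\setminus\{Y\})$ satisfies its criterion if and only if (4) holds.*

**Theorem 1** (Guo et al., 2023, Theorem 1). *Let*
$$V^*=\{A,Y\}\cup O\cup\{v\in(W\setminus O)\cup(M\setminus\{Y\}):\ v\text{ fails its criterion}\}.$$
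*A set is uninformative for $\Psi$ under $\mathcal M(\mathcal G)$ if and only if it is disjoint from $V^*$. In particular, $V^*$ is the unique irreducible informative set.*

Appendix A contains the proofs. Products increase the number of treatment levels, which the model permits. The conclusion is the same when that number is prescribed.

**Proposition 1.** *Theorem 1 remains true when the treatment is required to be binary.*

## 5 Graph reduction

Let $v$ have children $d_1,\dots,d_l$ in the fixed order. To *eliminate* $v$, add arrows from $\mathrm{Pa}(v)\cup\{d_1,\dots,d_{j-1}\}$ to each $d_j$, and then delete $v$. The algorithm of Guo et al. amounts to deleting $N$, eliminating $I$ in reverse order, and eliminating the other vertices outside $V^*$ in any order. Call its output $\mathcal G^*$.

**Theorem 2** (Guo et al., 2023, Theorem 2).

(i) *$\mathcal G^*$ is a directed acyclic graph on $V^*$.*

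(ii) *It does not depend on the order of elimination.*

(iii) *The $V^*$-margins of the laws in $\mathcal M(\mathcal G)$ form the model $\mathcal M(\mathcal G^*)$.*

(iv) *The two graphs give the same $\Psi$.*

(v) *They give almost surely the same $\varphi$.*

(vi) *The g-formula of $\mathcal G^*$ is irreducible and efficient: it involves only the law of $V^*$, and its nonparametric influence function equals $\varphi$ on $\mathcal M(\mathcal G)$.*

The original proof of (iii) rests on Evans (2016). As in that paper, a model here contains all laws obtained by composing Markov kernels along the graph, whether or not they have a joint density. Theorem 1 and its proof hold under either convention.

## 6 Example

Take the arrows $A\to M_1\to M_2\to Y$, $M_1\to Y$ and $O_1\to M_2$. Then $O_{\min}=\emptyset$, and
$$\partial\mathrm{Fa}(M_2)=\{M_1,M_2\}=\mathrm{Pa}(Y),\qquad \partial\mathrm{Fa}(Y)=\{M_1,Y\}.$$
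So (4) holds and $M_2$ is uninformative.

Adding $O_1\to A$ puts $O_1$ in $S$ and $M_2$ in $\partial\mathrm{Fa}(Y)$, so $M_2$ becomes informative. Since $Y\in\mathrm{Fa}(Y)$, the term $h_{\mathrm{Fa}(Y)}$ depends on $M_2$ only through the ratio of the interventional density to the observational one. The proof of Lemma 4 detects this kind of dependence with an auxiliary parent of $A$.

## 7 Concluding remarks

The cancellation argument needs a model closed under products and an influence function that is a linear combination of multiplicative terms. It may apply to other functionals with these properties. It does use the freedom to enlarge the state spaces of covariates and mediators, and so does not address the smaller model in which every variable is binary.

## References

Dawid, A. P. (2002). Influence diagrams for causal modelling and inference. *International Statistical Review* 70, 161–189.

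Evans, R. J. (2016). Graphs for margins of Bayesian networks. *Scandinavian Journal of Statistics* 43, 625–648.

Fagin, R. (1982). Horn clauses and database dependencies. *Journal of the ACM* 29, 952–985.

Geiger, D. and Pearl, J. (1993). Logical and algorithmic properties of conditional independence and graphical models. *Annals of Statistics* 21, 2001–2021.

Guo, F. R., Perković, E. and Rotnitzky, A. (2023). Variable elimination, graph reduction and the efficient g-formula. *Biometrika* 110, 739–761. Numbering follows arXiv:2202.11994.

Henckel, L., Perković, E. and Maathuis, M. H. (2022). Graphical criteria for efficient total effect estimation via adjustment in causal linear models. *Journal of the Royal Statistical Society B* 84, 579–599.

Lauritzen, S. L. (1996). *Graphical Models*. Oxford University Press.

Meek, C. (1995). Strong completeness and faithfulness in Bayesian networks. *Proceedings of UAI*. arXiv:1302.4973.

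Pearl, J. (1988). *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann.

Rotnitzky, A. and Smucler, E. (2020). Efficient adjustment sets for population average causal treatment effect estimation in graphical models. *Journal of Machine Learning Research* 21(188), 1–86.

Shachter, R. D. (1986). Evaluating influence diagrams. *Operations Research* 34, 871–882.

Shachter, R. D. (1998). Bayes-Ball: the rational pastime. *Proceedings of UAI*, 480–487.

---

Appendix A proves Theorem 1. Appendices B and C prove Proposition 1 and Theorem 2, and are not needed for Theorem 1.

## Appendix A. Informative variables

### A.1 Proof of Lemma 3

Since $X\subseteq\mathrm{An}(S)$, all the separations concerned can be read in the moral graph of $\mathrm{An}(S)$.

(a) A vertex $u\in\partial X\setminus Z$ has a path to $S$ that avoids $X\setminus\{u\}$, and hence avoids $Z$. Conversely, if a path from $X\setminus Z$ to $S$ avoids $Z$, its last vertex in $X$ belongs to $\partial X\setminus Z$.

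(b) By (1), $h_X$ is the conditional mean given $X$ of a function of $S$. By (a), it is a function of $\partial X$, so it equals $h_{\partial X}$.

(c) There is a directed path from $c$ to $S$, and it avoids $\mathrm{Pa}(c)$. Any parent of $c$ can be prefixed to it. ∎

### A.2 Proof of Lemma 4

If $u\notin\partial X$, apply Lemma 3(b). Conversely, suppose that $h_X$ ignores $u\in X$, and put $Z=X\setminus\{u\}$. We must show $u\perp_{\mathcal G}S\mid Z$. We use only binary laws, in which either treatment level may be labelled $a$.

Write
$$h_X(x)=w(x)\,\mathbb E_{P_a}(Y\mid X=x),\qquad w(x)=p_a(x)/p(x).$$
The weight $w$ is positive, except that $w$ and $h_X$ vanish when $A\in X$ and $x_A\ne a$. Replacing $Y$ by $Y+1$ gives another test law and adds $w$ to $h_X$. Hence $w$ ignores $u$, and so does $\mathbb E_{P_a}(Y\mid X)$ wherever $w>0$. In particular $u\notin\{A,Y\}$.

Let $\mathcal G_0$ be $\mathcal G$ without the arrows into $A$, and take a binary law faithful to $\mathcal G_0$. For this test law $P_a=P(\cdot\mid A=a)$. Thus $\mathbb E(Y\mid X,A)$ does not vary with $u$. As $Y$ is binary, this is a conditional independence, and faithfulness gives
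$$u\perp_{\mathcal G_0}Y\mid Z\cup\{A\}.\tag{5}$$

*Sets with $X\subseteq W$.* A path from $u$ to $O$ that avoids $Z$ in the moral graph of $W$ could be continued through mediators to $Y$. This would contradict (5). Hence $u\perp_{\mathcal G}O\mid Z$.

*Sets containing $A$ or a mediator.* Add to $\mathcal G$ a vertex $R$ with the single arrow $R\to A$, and take a binary law $Q$ faithful to the enlarged graph. Given $R=1$ and given $R=2$, we obtain two test laws with the same $P_a$. The ratio of their weights is $q(x\mid R=2)/q(x\mid R=1)$, where we take $a=x_A$ if $A\in X$. This ratio does not vary with $u$. So $u$ is independent of $R$ given $Z$, and by faithfulness it is d-separated from $R$ given $Z$.

Since $A\in\mathrm{An}(X)$, the moral graph for this separation is that of $\mathrm{An}(X)$ with $R$ joined to each vertex of $\mathrm{Fa}(A)$. Therefore
$$u\perp_{\mathcal G}\mathrm{Fa}(A)\mid Z.\tag{6}$$

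Put $B=\mathrm{Fa}(A)\cup\{Y\}$, with parents taken in $\mathcal G$. The separation (6) persists in the subgraph $\mathcal G_0$. Contraction with (5) gives $u\perp_{\mathcal G_0}Y\mid Z$, and composition gives $u\perp_{\mathcal G_0}B\mid Z$. Every vertex is an ancestor of $B$ in both graphs, and their moral graphs differ only by edges inside $B$. So in the moral graph $H$ of $\mathcal G$, every path from $u$ to $B$ meets $Z$.

It remains to consider $o\in O_{\min}$. By minimality, $o\not\perp_{\mathcal G}A\mid O\setminus\{o\}$. Hence the moral graph of $W\cup I\cup\{A\}$ has a path from $o$ to $A$ avoiding $O\setminus\{o\}$. Its penultimate vertex is a parent of $A$, because $A$ has no child in that set. Dropping $A$ leaves a path in $H$ from $o$ to $B$ whose vertices after $o$ lie outside $X$. A path from $u$ to $o$ avoiding $Z$ would therefore extend to $B$, which is impossible. Thus $Z$ separates $u$ from $\{A,Y\}\cup O_{\min}$ in $H$. ∎

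### A.3 Proof of Lemma 5

The law of the pairs is positive and factorizes according to $\mathcal G$. Since $Y$ has no children, both properties survive replacing $(Y',Y'')$ by $Y'Y''$. Moreover $T=T'T''$.

If $Y\notin X$, the identity follows from independence of the copies. Otherwise $X=\mathrm{Fa}(Y)$, and the Markov property at $Y$ gives
$$h_X=Y\,\mathbb E\big[\mathbb I(A=a)/P\{A=a\mid\mathrm{Pa}(A)\}\ \big|\ \mathrm{Pa}(Y)\big].$$
Both factors are multiplicative. ∎

### A.4 Proof of Lemma 6

Let $\Omega$ be the set of triples $(P,x,x')$, where $P$ is a test law and $x,x'$ are configurations that agree outside $v$. Apply $\otimes$ componentwise. For each local set $X$, Lemma 5 provides two characters of $\Omega$:
$$\chi_X(P,x,x')=h_X^P(x),\qquad \chi'_X(P,x,x')=h_X^P(x').$$
They are nonzero because $h_X(x)>0$ when $x_A=a$. Since (3) ignores $v$,
$$\sum_s\chi_{F_s}+\sum_{t=1}^r\chi'_{\Pi_t}=\sum_s\chi'_{F_s}+\sum_{t=1}^r\chi_{\Pi_t}.\tag{7}$$
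By Lemma 2, the two sides list the same characters with the same multiplicities.

By Lemmas 3(c) and 4, $h_{\Pi_t}$ does not ignore $v$. So $\chi_{\Pi_t}$ can vary with $x$ while $P$ and $x'$ are held fixed, and it cannot equal a primed character. Hence there is an injection $\sigma$ such that $h_{\Pi_t}=h_{F_{\sigma(t)}}$ under every test law.

By the same two lemmas, $h_{F_s}$ does not ignore $c_s$. Thus $c_{\sigma(t)}\in\Pi_t$, which implies $\sigma(t)<t$. If $v=A$, then $r\ge1$ and $s\ge1$, so this is impossible at $t=1$. If $v\ne A$, injectivity forces $\sigma(t)=t-1$ for every $t$.

The sum (3) now reduces to $h_{F_r}$, so Lemma 4 gives $v\notin\partial F_r$. Equal terms ignore the same variables, so Lemma 4 also gives $\partial F_{t-1}=\partial\Pi_t=\Pi_t$. ∎

### A.5 Proof of Lemma 7

Condition (i) is the statement $v\notin\partial F_r$. If $\partial F_{t-1}=\Pi_t$, then (ii)(b) is immediate, (ii)(a) follows from Lemma 3(c), and (ii)(c) follows from Lemma 3(a).

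Conversely, assume (ii). Then $F_{t-1}\setminus\Pi_t=\Pi_{t-1}\setminus\Pi_t$, and Lemma 3(a) gives $\partial F_{t-1}\subseteq\Pi_t\subseteq F_{t-1}$. Each $u\in\Pi_t$ starts a directed path through $c_t$ to $S$. After $u$, this path avoids $F_{t-1}$, which consists of proper ancestors of $c_t$. So $u\in\partial F_{t-1}$. ∎

### A.6 Proof of Theorem 1

*Soundness.* Use Lemma 3(b) and (c) in (2), and collect terms with equal index sets:
$$\varphi=\sum_{c\in W\cup M}\{h_{\partial\mathrm{Fa}(c)}-h_{\mathrm{Pa}(c)}\}=\sum_Z n_Z\,h_Z.$$
The integers $n_Z$ depend only on $\mathcal G$. No index set meets $I$. If $v$ satisfies its criterion, then by (4) the index sets containing $v$ cancel in pairs. Therefore $n_Z=0$ unless $Z\subseteq V^*$, and $\varphi$ is almost surely a function of $V^*$. Also $\Psi=\mathbb Eb$ is the adjustment formula, a regular functional of the law of $(A,O,Y)$. So every set disjoint from $V^*$ is uninformative.

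*Completeness.* Let $v\in W\cup M\cup\{A\}$ belong to an uninformative set. Test laws are strictly positive, so $\varphi$ ignores $v$. By Lemma 6, $v\ne A$ and (4) holds.

If $v=Y$, then $r=0$, and (4) contradicts $Y\in\partial\mathrm{Fa}(Y)$. If $v\in O$, let $c_t$ be its first child in $M$. Then (4) gives $\Pi_t\subseteq F_{t-1}\subseteq W$, although every mediator has a parent in $M\cup\{A\}$. Hence $v\in(W\setminus O)\cup(M\setminus\{Y\})$, and $v$ satisfies its criterion by Lemma 7. Thus $v\notin V^*$. ∎

## Appendix B. Binary treatment

*Proof of Proposition 1.* The proof of Lemma 4 used only binary laws. It therefore suffices to prove Lemma 6 when $\varphi$ is assumed to ignore $v$ only for binary treatments.

First let $A$ be independent of the other variables, and give these a binary law faithful to $\mathcal G-A$. The part of $\varphi$ involving $A$ is
$$\frac{\mathbb I(A=a)}{P(A=a)}\sum_{c\in\mathrm{Ch}(A)}\big[\mathbb E\{Y\mid\mathrm{Fa}(c)\}-\mathbb E\{Y\mid\mathrm{Pa}(c)\}\big].$$
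The summands are nonzero, orthogonal and free of $A$. Hence $v\neq A$.

Let $\Omega_0\subset\Omega$ consist of the triples in which $A$ has the single level $a$. This set is closed under $\otimes$. Relation (7) holds on it by continuity, since we can add an independent treatment of the kind above and let $P(A=a)\to1$.

On $\Omega_0$ we have $h_X=\mathbb E(Y\mid X)$. Under a binary law faithful to $\mathcal G-A$, the directed paths to $Y$ make $h_{F_s}$ vary with $c_s$ and $h_{\Pi_t}$ vary with $v$. The matching in A.4 used only these two facts, so $\chi_{\Pi_t}=\chi_{F_{t-1}}$ on $\Omega_0$. The same facts show that the $\chi_{F_s}$ are distinct on $\Omega_0$, and that $\chi_{\Pi_t}$ is not a primed character there.

Now fix a triple $\omega$ with binary treatment. For every $\eta\in\Omega_0$, the triple $\omega\otimes\eta$ also has binary treatment, so it satisfies (7). As a function of $\eta$, this is a linear relation among characters of $\Omega_0$. The total coefficient of $\chi_{\Pi_t}$ in it is $\chi_{F_{t-1}}(\omega)-\chi_{\Pi_t}(\omega)$, which vanishes by Lemma 2. Thus $h_{F_{t-1}}=h_{\Pi_t}$ for binary treatments, and the last paragraph of A.4 applies. ∎

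## Appendix C. Graph reduction

*Proof of Theorem 2.* Deleting $N$ preserves $\Psi$ and $\varphi$ and gives the marginal model. Consider one later step, from $\mathcal G$ to $\mathcal G'$. Either $v$ is the last vertex of $I$ and has $A$ as its only child, or $I=\emptyset$ and $v$ satisfies its criterion. The children $d_1,\dots,d_l$ are $c_1,\dots,c_r$, possibly followed by $A$, with $r=0$ when $v\in I$.

Put $K_j=\mathrm{Pa}(v)\cup\{d_1,\dots,d_j\}$. By (ii)(b) of Definition 2, $\Pi_t\subseteq K_{t-1}\cup\{v\}$, so $c_t$ has parent set $K_{t-1}$ in $\mathcal G'$. The new graph respects the fixed order. It has the same $O$, and the same $W$ and $M$ apart from $v$.

*The model.* We reverse arrows as in Shachter (1986). The kernels of $v,d_1,\dots,d_{l-1}$ compose to a single kernel given $\mathrm{Pa}(v)$. Disintegrate it in the order $d_1,\dots,d_{l-1},v$. Now $v$ enters only the kernel of $d_l$, and integrating it out gives a law in $\mathcal M(\mathcal G')$.

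Conversely, given kernels for $\mathcal G'$, we let $v$ store other variables, as in Evans (2016). It records $\mathrm{Pa}(v)$ together with a draw of $(d_1,\dots,d_{l-1})$. These children copy their entries from $v$, and $d_l$ applies its kernel after reading $K_{l-1}$ from $v$. Both constructions preserve positivity, because the kernel of $A$ is either kept or averaged.

*The influence function.* By (1), $h_X$ is the same for both graphs whenever $v\notin X$ and $X$ lies in $W$ or in $O\cup\{A\}\cup M$. So $\varphi$ is unchanged if $v\in I$. Otherwise, by (4), the contributions of $c_0,\dots,c_r$ to (2) sum to $h_{F_r}-h_{\mathrm{Pa}(v)}$. In $\mathcal G'$, those of $c_1,\dots,c_r$ telescope to $h_{K_r}-h_{\mathrm{Pa}(v)}$.

Let $Z=F_r\setminus\{v\}$, a subset of $K_r$. Every vertex of $K_r$ is adjacent to $v$, so condition (i) of Definition 2 implies $K_r\cup\{v\}\perp_{\mathcal G}S\mid Z$. Hence $h_{K_r}=h_Z=h_{F_r}$, and $\varphi$ is again unchanged.

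By Theorem 1, $V^*$ is the smallest set through which $\varphi$ depends on the data throughout the model. It is therefore the same for both graphs, and the step can be repeated. This proves (i), (iii) and (v). Part (iv) holds because both targets equal $\mathbb Eb$.

For (ii), any two outputs respect the same order and define the same model. By faithfulness they have the same d-separations. A predecessor of $c$ is a parent of $c$ exactly when the other predecessors fail to d-separate it from $c$. So the two outputs coincide.

For (vi), work in $\mathcal G^*$, where every vertex other than $A$ lies in $W\cup M$. Its g-formula involves only the law of $V^*$. Take a regular nonparametric path with score $\ell$ through a law in the model. The factor of $c$ has score $\mathbb E\{\ell\mid\mathrm{Fa}(c)\}-\mathbb E\{\ell\mid\mathrm{Pa}(c)\}$, so the derivative of the g-formula is
$$\sum_{c\ne A}\mathbb E\Big(T\big[\mathbb E\{\ell\mid\mathrm{Fa}(c)\}-\mathbb E\{\ell\mid\mathrm{Pa}(c)\}\big]\Big)=\mathbb E(\ell\varphi).$$
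Together with (v), this proves (vi). ∎
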